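# The theta series of the Niemeier lattices in degrees 11 and 12.

Claude

*Autonomous unpublished manuscript*

In rank 16 the two even unimodular lattices have the same theta series up to degree 3, and different ones in degree 4 (Witt [W], Igusa [I], Kneser [K]). In rank 24 the turning point is degree 12. Erokhin [E] proved that the theta series of the 24 Niemeier lattices are linearly independent in degree 12. Borcherds, Freitag and Weissauer [BFW] proved that in degree 11 they satisfy exactly one relation, which gives a cuspidal Hecke eigenform of degree 12 and weight 12. This note gives a short proof of all these assertions on rank 24 (theorem 8). It also recovers the coefficients of the relation (theorem 9).

The proof in [BFW] uses the rank of a $24\times24$ matrix of Fourier coefficients, found by computer, and the action of Conway's group on the frames of the Leech lattice. Their second proof that the cusp form is nonzero uses the orbits of $M_{24}$ on 12-element sets. Later approaches use the eigenvectors of Kneser's neighbour operator [NV], Ikeda's lifting [Ik], or Arthur's classification [CL], [M].

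We keep the construction of the relation from [BFW] and replace the rest by two observations. The relation is nontrivial because one of its coefficients is a sum of an odd number of signs. It is unique because a triangular system of equations can be read off from Niemeier's list. We need no computer and no information about the automorphisms of the Leech lattice.

Lemma 6 is a simple case of the multiplicative structure studied by Nebe and Venkov [NV]. Interpolation in the Coxeter number was used in degree 3 by Nagaoka and Takemori [NT]. The full text of [E] was not available to me, so an overlap with the third section cannot be excluded.

## Construction of a relation in degree 11.

The norm of a vector $x$ is $(x,x)$, and a root is a vector of norm 2. A Niemeier lattice is a positive definite even unimodular lattice $L$ of rank 24. Its theta series of degree $n$ is

$$\vartheta_L^{(n)}(Z)=\sum_{g\in L^n}\exp\bigl(\pi i\,{\rm tr}(T(g)Z)\bigr),$$

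where $T(g)$ is the Gram matrix of the tuple $g$. We use the following standard facts.

1. There are 24 classes of Niemeier lattices, distinguished by their root systems, which are listed in the third section. The number of roots is $24h(L)$, where $h(L)$ is the common Coxeter number of the irreducible components ([CS], chapters 16 and 18).
2. The Leech lattice $\Lambda$ has no roots, so $h(\Lambda)=0$. It has $196560$, $16773120$ and $398034000$ vectors of norms 4, 6 and 8 ([CS], chapter 4).
3. The series $\vartheta_L^{(n)}$ is a modular form of weight 12 for ${\rm Sp}(2n,\mathbf Z)$, and the Siegel operator $\Phi$ sends it to $\vartheta_L^{(n-1)}$. The Hecke operators preserve the space of cusp forms and the span of the 24 theta series ([F], chapters I and IV).

A complex function $c$ on the 24 classes is a *relation in degree $n$* if $\sum_Lc(L)\vartheta_L^{(n)}=0$. It is then a relation in every lower degree. The form $\sum_L c(L)\vartheta_L^{(12)}$ is a cusp form exactly when $c$ is a relation in degree 11.

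Give $E=\Lambda/2\Lambda$ the nondegenerate quadratic form $(x,x)/2 \bmod 2$. A subspace is *isotropic* if this form vanishes on it. The letter $F$ always denotes an isotropic subspace of dimension 12. Such subspaces exist; lemma 4 will exhibit some. Fix one of them, $F_0$, and put

$$\epsilon(F)=(-1)^{\dim(F\cap F_0)}.$$

**Lemma 1.** *If $U\subset E$ is a subspace of dimension at most 11, then $\sum_{F\supset U}\epsilon(F)=0$.*

*Proof.* The sum is empty unless $U$ is isotropic. First let $H$ be isotropic of dimension 11. The space $W=F_0\cap H^\perp=(F_0+H)^\perp$ has dimension $\dim(F_0\cap H)+1$, so $F_1=H+W$ is isotropic of dimension 12. The nondegenerate plane $H^\perp/H$ contains the isotropic line $F_1/H$, and therefore exactly one other isotropic line $F_2/H$. We have $F_1\cap F_0=W$. We also have $F_2\cap F_0=H\cap F_0$, because $F_2\cap F_0\subset W\subset F_1$ and $F_1\cap F_2=H$. Hence $\epsilon(F_1)+\epsilon(F_2)=0$, which is the assertion for $H$.

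Now add these equations over all such $H$ containing $U$. Each $F\supset U$ is counted $2^{12-\dim U}-1$ times, and this number is not zero. The lemma follows.

Let $\Lambda_F$ be the inverse image of $F$ in $\Lambda$, with all inner products halved. It is even because $F$ is isotropic, and unimodular because the inverse image has index $2^{12}$. So it is a Niemeier lattice. Put

$$c_0(L)=\sum_{F:\ \Lambda_F\cong L}\epsilon(F),\qquad f^{(n)}=\sum_Lc_0(L)\vartheta_L^{(n)}.$$

**Theorem 2** ([BFW])**.** *The function $c_0$ is a relation in degree 11.*

*Proof.* For $g\in\Lambda^n$ let $U(g)\subset E$ be the span of the images of $g_1,\dots,g_n$. Then $g$ belongs to $\Lambda_F^n$ if and only if $U(g)\subset F$. Therefore

$$f^{(n)}(Z)=\sum_{g\in\Lambda^n}\Bigl(\sum_{F\supset U(g)}\epsilon(F)\Bigr)\exp\Bigl({\pi i\over2}{\rm tr}(T(g)Z)\Bigr).$$

For $n\le11$ every inner sum vanishes by lemma 1, and the theorem is proved.

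For $n=12$ the inner sum is $\epsilon(U(g))$ if $U(g)$ is isotropic of dimension 12, and zero otherwise. Thus $f^{(12)}$ is the series that bears this name in [BFW], up to the choice of sign.

## The relation is nontrivial.

By a *frame* we mean 24 mutually orthogonal pairs $\pm v_i$ of vectors of norm 8 lying in one class of $\Lambda/2\Lambda$. The next lemma and its proof are Conway's ([CS], chapter 12).

**Lemma 3.** *The number of frames is $8292375$.*

*Proof.* Let $x$ and $y\ne\pm x$ have norm at most 8 and be congruent modulo $2\Lambda$. Both $x+y$ and $x-y$ have norm at least 16, while their norms add up to at most 32. So $x$ and $y$ are orthogonal and of norm 8. It follows that the vectors of norm at most 8 occupy at least

$$1+{196560\over2}+{16773120\over2}+{398034000\over48}=2^{24}$$

classes. There are only $2^{24}$ classes, so the vectors of norm 8 fall into classes of exactly 48. These are the frames, and $398034000/48=8292375$.

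Write $D_{24}^+$ for the Niemeier lattice with root system $D_{24}$. The following correspondence is pointed out in [BFW]; we supply a proof.

**Lemma 4.** *The subspaces $F$ with $\Lambda_F\cong D_{24}^+$ are in bijection with the frames.*

*Proof.* Given a frame, put $e_i=v_i/2$. The vectors $\pm e_i\pm e_j$ lie in $\Lambda$. They generate a lattice $D$ which becomes $D_{24}$ when the form is halved. All norms in $M=D+2\Lambda$ are divisible by 4.

We have $M\ne D$. Indeed $(e_1,D)\subset2\mathbf Z$, so $2\Lambda\subset D$ would give $(e_1,\Lambda)\subset\mathbf Z$, and $e_1$ would be a root of $\Lambda$. With the halved form, $M$ is thus an even lattice properly containing $D_{24}$, which has determinant 4. Hence $M$ is unimodular and isomorphic to $D_{24}^+$. Comparing determinants gives $[\Lambda:M]=2^{12}$, so $M=\Lambda_F$ with $F=M/2\Lambda$.

Conversely, let $\Lambda_F\cong D_{24}^+$. Its roots are the vectors $\pm e_i\pm e_j$ $(i\neq j)$ for a basis $e_i$ which is orthonormal for the halved form, and they determine the set $\{\pm e_i\}$. The vectors $\pm2e_i$ lie in $\Lambda$ and have norm 8 there. They form a frame, since $2e_i-2e_j=2(e_i-e_j)\in2\Lambda$. The lattice $M$ of this frame is contained in $\Lambda_F$ and has the same index in $\Lambda$, so it equals $\Lambda_F$. The two constructions are therefore inverse to each other.

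**Theorem 5.** *The integer $c_0(D_{24}^+)$ is odd. In particular $c_0\ne0$.*

*Proof.* By lemmas 3 and 4 it is a sum of $8292375$ terms $\pm1$.

## There is no other relation.

From now on we name a Niemeier lattice by its root system. For a root lattice $R$ let $N_R(L)$ be the number of sublattices of $L$ isomorphic to $R$. We allow $R=0$, for which $N_R(L)=1$.

**Lemma 6.** *Let $c$ be a relation in degree $n$, let $R$ have rank $r\le n$, and let $P$ be a polynomial of degree at most $n-r$. Then*

$$\sum_Lc(L)\,N_R(L)\,P(h(L))=0.\tag{1}$$

*Proof.* Let $0\le k\le n-r$. Count the tuples $g\in L^n$ whose first $r$ entries have a fixed Gram matrix of $R$, whose next $k$ entries are arbitrary roots, and whose remaining entries are zero. Their number is $\#{\rm Aut}(R)\,N_R(L)\,(24h(L))^k$. These conditions involve only $T(g)$. So the number is also the sum of the Fourier coefficients of $\vartheta_L^{(n)}$ over a finite set of matrices independent of $L$. This gives (1) for $P(x)=x^k$, and hence in general.

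We arrange Niemeier's list as follows, with the Coxeter numbers in parentheses.

| row | $R$ | $12-{\rm rank}\,R$ | Niemeier lattices |
|---|---|---|---|
| 0 | | | $E_8^3$ (30) |
| 1 | $E_8$ | 4 | $D_{16}E_8$ (30) |
| 2 | $E_7\oplus D_4$ | 1 | $D_{10}E_7^2$ (18) |
| 3 | $E_7$ | 5 | $A_{17}E_7$ (18) |
| 4 | $D_7$ | 5 | $A_{11}D_7E_6$ (12), $D_8^3$ (14), $A_{15}D_9$ (16), $D_{12}^2$ (22), $D_{24}$ (46) |
| 5 | $A_6$ | 6 | $A_6^4$ (7), $A_7^2D_5^2$ (8), $A_8^3$ (9), $A_9^2D_6$ (10), $A_{12}^2$ (13), $A_{24}$ (25) |
| 6 | $A_4$ | 8 | $A_4^6$ (5), $A_5^4D_4$ (6), $D_6^4$ (10), $E_6^4$ (12) |
| 7 | $0$ | 12 | $\Lambda$ (0), $A_1^{24}$ (2), $A_2^{12}$ (3), $A_3^8$ (4), $D_4^6$ (6) |

Each of the rows 1 to 7 has three properties.

(a) It has at most $12-{\rm rank}\,R$ members, and their Coxeter numbers are distinct.

(b) Each member contains $R$.

(c) No member of a later row contains $R$.

Property (a) is read off from the table, and (b) from the Dynkin diagrams. For (c), recall that an irreducible root sublattice lies in a single component, that $A_n$ contains none of type $D$ or $E$, and that $D_n$ contains none of type $E$. Together with a comparison of ranks this settles rows 1 to 4. For rows 5 and 6 it remains to note that $A_6$ does not embed in $D_6$ or $E_6$, and $A_4$ does not embed in $D_4$. These would be embeddings of finite index, but the determinant 7 is not divisible by 4 or 3, and 5 is not divisible by 4.

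**Lemma 7.** *A relation $c$ in degree 11 is determined by $c(E_8^3)$.*

*Proof.* Let $L$ belong to one of the rows 1 to 7, and let $R$ be the root lattice of that row. Put $P(x)=\prod(x-h(L'))$, where $L'$ runs over the other members of the row. By (a) we may apply lemma 6 with $n=11$. In (1) the other members of the row are removed by $P$, and the later rows by (c). What remains is

$$c(L)\,N_R(L)\,P(h(L))=-\sum_{M\ {\rm in\ earlier\ rows}}c(M)\,N_R(M)\,P(h(M)).\tag{2}$$

The factor $N_R(L)P(h(L))$ is nonzero by (a) and (b). The lemma follows by induction on the row.

**Theorem 8.** *The 24 theta series are linearly dependent in degree $\le11$ and linearly independent in degree $\ge12$. The relations in degree 11 are the multiples of $c_0$. The form $f^{(12)}$ is nonzero, it spans the cusp forms among the linear combinations of the $\vartheta_L^{(12)}$, and it is an eigenform of all Hecke operators.*

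*Proof.* By theorems 2 and 5 and lemma 7, the relations in degree 11 form the line spanned by $c_0$.

Let $c$ be a relation in degree 12. We count sublattices of type $D_4$. In $D_{16}$ there is one for each set of four coordinates, so there are $1820$. In $E_8$ we can choose simple roots for a $D_4$ in $240\cdot56\cdot27\cdot10$ ways, starting with the central node. Dividing by $\#{\rm Aut}(D_4)=1152$ gives $3150$ sublattices, so $E_8^2$ has $6300$. Now lemma 6, with $P=1$ and with $R=E_8$ and $R=E_8\oplus D_4$, gives

$$3\,c(E_8^3)+c(D_{16}E_8)=0,\qquad 3\cdot6300\,c(E_8^3)+1820\,c(D_{16}E_8)=0.$$

Hence $c(E_8^3)=0$, and $c=0$ by lemma 7. This is the linear independence.

In particular $f^{(12)}\ne0$. The cusp forms in the span of the $\vartheta_L^{(12)}$ correspond to the relations in degree 11, so they are the multiples of $f^{(12)}$. The Hecke operators preserve this line by fact 3. The proof is complete.

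## The coefficients of the cusp form.

Theorem 8 did not require solving the recursion (2). To solve it we need the standard counts of root sublattices. The lattice $A_n$ contains $\binom{n+1}{k+1}$ copies of $A_k$. For $k\ge4$ the lattice $D_n$ contains $2^k\binom n{k+1}$ copies of $A_k$ and $\binom nk$ copies of $D_k$. For the exceptional types the counts are as follows.

| | $A_4$ | $A_6$ | $D_4$ | $D_7$ | $E_7$ |
|---|---|---|---|---|---|
| $E_6$ | 216 | 0 | 45 | 0 | 0 |
| $E_7$ | 2016 | 288 | 315 | 0 | 1 |
| $E_8$ | 24192 | 34560 | 3150 | 1080 | 120 |

**Theorem 9.** *Every relation in degree 11 is a multiple of the function $c$ in the following table.*

| $L$ | $h$ | $N_{D_7}$ | $N_{A_6}$ | $N_{A_4}$ | $c(L)$ |
|---|--:|--:|--:|--:|--:|
| $E_8^3$ | 30 | 3240 | 103680 | 72576 | $253$ |
| $D_{16}E_8$ | 30 | 12520 | 766720 | 94080 | $-759$ |
| $D_{10}E_7^2$ | 18 | 120 | 8256 | 8064 | $-388608$ |
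| $A_{17}E_7$ | 18 | 0 | 32112 | 10584 | $777216$ |
| $A_{11}D_7E_6$ | 12 | 1 | 856 | 1344 | $-76167168$ |
| $D_8^3$ | 14 | 24 | 1536 | 2688 | $8846145$ |
| $A_{15}D_9$ | 16 | 36 | 13744 | 6384 | $-3756544$ |
| $D_{12}^2$ | 22 | 1584 | 101376 | 25344 | $34132$ |
| $D_{24}$ | 46 | 346104 | 22150656 | 680064 | $1$ |
| $A_6^4$ | 7 | 0 | 4 | 84 | $7137951744$ |
| $A_7^2D_5^2$ | 8 | 0 | 16 | 144 | $-73446912$ |
| $A_8^3$ | 9 | 0 | 108 | 378 | $-1531115520$ |
| $A_9^2D_6$ | 10 | 0 | 240 | 600 | $748977152$ |
| $A_{12}^2$ | 13 | 0 | 3432 | 2574 | $143101952/13$ |
| $A_{24}$ | 25 | 0 | 480700 | 53130 | $-2048$ |
| $A_4^6$ | 5 | 0 | 0 | 6 | $17823117312$ |
| $A_5^4D_4$ | 6 | 0 | 0 | 24 | $-18965624832$ |
| $D_6^4$ | 10 | 0 | 0 | 384 | $-154714560$ |
| $E_6^4$ | 12 | 0 | 0 | 864 | $19041792$ |
| $\Lambda$ | 0 | 0 | 0 | 0 | $232243200/13$ |
| $A_1^{24}$ | 2 | 0 | 0 | 0 | $-857304000$ |
| $A_2^{12}$ | 3 | 0 | 0 | 0 | $4616192000$ |
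| $A_3^8$ | 4 | 0 | 0 | 0 | $-11901120000$ |
| $D_4^6$ | 6 | 0 | 0 | 0 | $3179830500$ |

*Proof.* By theorem 8 and lemma 7 there is a unique relation with $c(E_8^3)=253$. For rows 1, 2 and 3, equation (2) reads

$$\begin{aligned}
c(D_{16}E_8)&=-3\cdot253,\\
2(210+315)\,c(D_{10}E_7^2)&=-360\cdot6300\cdot253+120\cdot1820\cdot759,\\
c(A_{17}E_7)&=-360\cdot253+120\cdot759+2\cdot388608.
\end{aligned}$$

Each further value comes from one application of (2) to the columns of the table. For example, for $D_{24}$ we have $P(x)=(x-12)(x-14)(x-16)(x-22)$, and (2) becomes

$$346104\cdot783360\;c(D_{24})=(759\cdot12520-253\cdot3240)\cdot32256-388608\cdot120\cdot192,$$

so $c(D_{24})=1$. To verify the last twenty values together, it suffices to check that $\sum_Lc(L)N_R(L)h(L)^k=0$ for $R=D_7,A_6,A_4,0$ and $0\le k\le4,5,3,4$ respectively. These identities hold, and they imply (2).

**Remark.** The Fourier coefficient of $\sum_L c(L)\vartheta_L^{(12)}$ at a Gram matrix of $D_{12}$ is

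$$2^{12}\cdot12!\cdot\Bigl({24\choose12}+2\cdot34132-759{16\choose12}\Bigr)=2729207339679744000.$$

Division by this number gives the linear combination displayed in theorem 4 of [BFW].

Since $c(D_{24})=1$, we have $c_0=s\,c$, where $s$ is the odd integer of theorem 5. Only the exact value of $s$ calls for Conway's group. The sign $\epsilon$ distinguishes the two families of maximal isotropic subspaces of $E$. The group ${\rm Aut}(\Lambda)$ is perfect, so it preserves each family, and it is transitive on frames ([CS], chapter 10). Thus all the signs in theorem 5 agree and $s=\pm8292375$, as in theorem 6 of [BFW].

## Open problems.

The method leaves two questions unanswered.

1. The dimensions of the spaces of relations in degree $\le10$ are known [CL]. Can all these relations be produced by a cancellation as simple as lemma 1?

2. Theorem 2 extends to every even unimodular lattice of rank $m$ and gives a relation in degree $m/2-1$, which may be trivial. Nontrivial relations in this degree exist when $24\mid m$ [S]. They exist for all $m\ge24$ divisible by 8, subject to the hypothesis on which Arthur's multiplicity formula rests [M]. Can a parity argument give them in all these ranks?
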